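\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}

\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\grade}{grade}
\DeclareMathOperator{\height}{ht}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\fa}{\mathfrak a}

\title[Fitting ideals and canonical modules]{Fitting ideals, canonical modules, and the converse of the Hilbert--Burch theorem in higher grade}
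\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Miyashita proved that a Noetherian local ring $R$ with canonical module $\omega$ is quasi-Gorenstein if and only if $\Fitt_1(\omega)\cong\omega$. We extend this to every Fitting ideal of every module $M$ without associated primes of height one: if $\Fitt_j(M)\ne R$, then $\omega$ is not even a quotient of a direct sum of copies of $\Fitt_j(M)$. If a nonzero Fitting ideal of such a module has finite injective dimension, then $R$ is Gorenstein. Over a Cohen--Macaulay ring, every nonzero proper Fitting ideal of $\omega$ has infinite G-dimension and infinite Gorenstein injective dimension.

We also prove two further expectations of Eisenbud, Ficarra, Herzog and Moradi. For $j\ge2$, a proper ideal $I$ of grade at least $j+1$ satisfies $\Fitt_j(I)=I$ if and only if it is generated by a regular sequence of length $j+1$. Every singular one-dimensional Cohen--Macaulay local ring has a proper ideal equal to its own first Fitting ideal, namely $\m^{e-1}$, where $e$ is the multiplicity.
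\end{abstract}

\maketitle

\section{Introduction}

Throughout, $(R,\m,k)$ is a commutative Noetherian local ring. Modules are finitely generated, apart from injective hulls and local cohomology modules, and $\mu(M)$ is the minimal number of generators of $M$. Given a presentation $R^s\xrightarrow{A}R^n\to M\to0$ and $j\ge0$, the $j$th Fitting ideal $\Fitt_j(M)=I_{n-j}(A)$ is generated by the $(n-j)$-minors of $A$, with $I_t(A)=R$ for $t\le0$. It is independent of the presentation, commutes with base change, and equals $R$ exactly when $\mu(M)\le j$.

A \emph{canonical module} is a module $\omega$ whose Matlis dual is $H^{\dim R}_\m(R)$. The ring is \emph{quasi-Gorenstein} if $\omega\cong R$. We say that a module $X$ \emph{generates} a module $Y$ if $Y$ is a quotient of a finite direct sum of copies of $X$.

\subsection*{Previous results}
Eisenbud, Ficarra, Herzog and Moradi \cite{EFHM} studied the equation $\Fitt_j(I)=I$ and stated three expectations.

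\begin{enumerate}
\item[(E1)] \emph{A Cohen--Macaulay local ring with a canonical ideal $K$ such that $\Fitt_1(K)=K$ is Gorenstein.} They proved this for domains of type at most two \cite[Proposition 2.4]{EFHM}.
\item[(E2)] \emph{If $j\ge2$ and $I$ is a proper ideal with $\grade I\ge j+1$, then $\Fitt_j(I)=I$ if and only if $I$ is generated by a regular sequence of length $j+1$} \cite[Introduction]{EFHM}. They proved this for squarefree monomial ideals \cite[Theorem 3.3]{EFHM}. For $j=1$ they showed that the solutions of grade at least two are the perfect ideals of grade two \cite[Theorem 3.1]{EFHM}.
\item[(E3)] \emph{A one-dimensional Cohen--Macaulay local ring has a proper ideal $I$ with $\Fitt_1(I)=I$} \cite[Introduction and end of Section 3]{EFHM}. Discrete valuation rings must be excluded here. They treated domains of multiplicity two with infinite residue field, and one ring of multiplicity four \cite[Corollary 3.4 and Examples 3.5]{EFHM}.
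\end{enumerate}

Miyashita \cite[Theorem 1]{Mi} settled (E1) by proving that a local ring with a canonical module is quasi-Gorenstein if and only if $\Fitt_1(\omega)\cong\omega$. The proof rests on a determinant argument specific to the first Fitting ideal of an ideal \cite[Proposition 2]{Mi}. To our knowledge this is the strongest previous result on (E1), and (E2) and (E3) have remained open.

\subsection*{New results}
Our first theorem strengthens Miyashita's in three ways. The index is arbitrary, the module need not be $\omega$, and isomorphism is weakened to generation.

\begin{mainthm}\label{A}
Suppose that $R$ has a canonical module $\omega$. Let $M$ be a module with no associated prime of height one, and let $j\ge0$. Then
\[
\Fitt_j(M)\text{ generates }\omega\quad\Longleftrightarrow\quad\Fitt_j(M)=R.
\]
Consequently $\Fitt_j(M)\cong\omega$ if and only if $R$ is quasi-Gorenstein and $\mu(M)\le j$. In particular, $R$ is quasi-Gorenstein if and only if $\Fitt_j(\omega)\cong\omega$ for some $j$.
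\end{mainthm}

Over a Cohen--Macaulay ring, $\omega$ has finite injective dimension. It is also semidualizing, where a module $C$ is \emph{semidualizing} if $R\to\End_R(C)$ is bijective and $\Ext^i_R(C,C)=0$ for all $i>0$. Each of these two properties gives a criterion by itself. We use the convention $\grade R=\infty$.

\begin{mainthm}\label{B}
Let $M$ be a module and suppose that $I=\Fitt_j(M)$ is nonzero.
\begin{enumerate}
\item[(a)] If $M$ has no associated prime of height one and $I$ has finite injective dimension, then $R$ is Gorenstein.
\item[(b)] Let $C$ be semidualizing, and suppose that $\depth R_\p\neq1$ for all $\p\in\Ass M$. If there is an exact sequence $0\to C^{\oplus b_s}\to\dots\to C^{\oplus b_0}\to I\to0$, then $C\cong R$.
\end{enumerate}
In both cases $\grade I\ge2$.
\end{mainthm}

For the Fitting ideals of $\omega$ itself, weaker hypotheses suffice.

\begin{mainthm}\label{C}
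Suppose that $R$ has a canonical module $\omega$.
\begin{enumerate}
\item[(a)] Every nonzero proper Fitting ideal of $\omega$ has infinite projective dimension and infinite injective dimension. If $R$ is Cohen--Macaulay, it also has infinite G-dimension and infinite Gorenstein injective dimension.
\item[(b)] Suppose that $R$ is Cohen--Macaulay and $I=\Fitt_1(\omega)\neq0$; the latter is automatic if $R$ is generically Gorenstein. The following are equivalent:
\begin{enumerate}
\item[(i)] $R$ is Gorenstein;
\item[(ii)] $\Ext^1_R(\omega,I)=0$;
\item[(iii)] $\Tor_1^R(\omega,R/I)=0$;
\item[(iv)] $I$ has finite G-dimension;
\item[(v)] $I$ has finite Gorenstein injective dimension.
\end{enumerate}
\end{enumerate}
\end{mainthm}

The next theorem proves (E2). Corollary~\ref{modules} deduces from it an extension of \cite[Proposition 2]{Mi} to all indices $j\ge1$.

\begin{mainthm}\label{D}
Let $j\ge1$ and let $I$ be a proper ideal with $\grade I\ge j+1$.
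\begin{enumerate}
\item[(a)] $\Fitt_j(I)\not\subseteq\m I$ if and only if $I=J+(x_1,\dots,x_{j-1})$, where $J$ is a perfect ideal of grade two and $x_1,\dots,x_{j-1}$ is a regular sequence on $R/J$.
\item[(b)] If $j\ge2$, then $\Fitt_j(I)=I$ if and only if $I$ is generated by a regular sequence of length $j+1$.
\end{enumerate}
\end{mainthm}

The last theorem proves (E3) with an explicit ideal.

\begin{mainthm}\label{E}
Let $R$ be Cohen--Macaulay of dimension one and multiplicity $e$. Then
\[
\Fitt_1(\m^{e-1})=\m^{e-1}.
\]
Hence $R$ has a proper ideal $I$ with $\Fitt_1(I)=I$ if and only if $R$ is not a discrete valuation ring.
\end{mainthm}

\subsection*{Methods and related work}
Theorems~\ref{A}--\ref{C} rest on two relations between a proper Fitting ideal of $M$ and the first syzygy of $M$ (Lemma~\ref{syzygy}). We combine these with some known ideas about syzygies.

Ghosh \cite{Gh} showed that, over a Cohen--Macaulay ring, the minimal syzygies of a maximal Cohen--Macaulay module cannot generate a semidualizing module. When $R$ is Cohen--Macaulay and $M$ is maximal Cohen--Macaulay, Theorem~\ref{A} also follows from his result and Lemma~\ref{syzygy}(a). Vanishing of $\Ext$ is used to compute traces of syzygies in \cite[Section 4]{DD} and \cite[Proposition 3.3]{LLM}; Proposition~\ref{nonvanishing}(a) uses it in the same way. The action of $R:\m$ in Lemma~\ref{depthone} is a classical device going back to Bass \cite{Ba}. The proof of Theorem~\ref{D} starts from the description of Fitting ideals by Koszul cycles in \cite[proof of Theorem 1.1]{EFHM}.

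\section{Standard facts}

We use the following results. The zero module has depth $\infty$.

\begin{enumerate}
\item[(F1)] Let $\omega$ be a canonical module. Its associated primes are the primes $\p$ with $\dim R/\p=\dim R$. For $\p\in\Supp\omega$, the module $\omega_\p$ is a canonical module of $R_\p$, and $\depth\omega_\p\ge\min\{2,\height\p\}$. See \cite[Section 1 and Corollary 4.3]{Ao}.

\item[(F2)] For an ideal $\fa$ and a module $N$,
\[
\grade(\fa,N)=\inf\{i:\Ext^i_R(R/\fa,N)\ne0\}=\inf\{\depth N_\p:\p\supseteq\fa\}
\]
\cite[Proposition 1.2.10]{BH}. If this number is at least two, then the natural maps $N\to\Hom_R(\fa,N)$ and $N\to\Gamma(\Spec R\setminus V(\fa),\widetilde N)$ are bijective.

\item[(F3)] If $R$ has a nonzero module of finite injective dimension, or a nonzero module of finite length and finite projective dimension, then $R$ is Cohen--Macaulay \cite{PS,Ro}.

\item[(F4)] Let $R$ be Cohen--Macaulay with canonical module $\omega$. Then $\omega$ is semidualizing, and $R$ is Gorenstein if and only if $\omega$ is cyclic \cite[Section 3.3]{BH}. A module of finite injective dimension has a finite left resolution by finite direct sums of copies of $\omega$ (\cite{Sh}; see \cite[Exercise 3.3.28]{BH}). If $N$ has finite G-dimension, then $\Tor_i^R(\omega,N)=0$ for $i>0$. If $N$ has finite Gorenstein injective dimension, then $\Ext^i_R(\omega,N)=0$ for $i>0$. For the last two statements see \cite{EJX}.

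\item[(F5)] If $C$ is semidualizing, then $C_\p$ is semidualizing over $R_\p$ and $\depth C_\p=\depth R_\p$ for every prime $\p$; see \cite{Ch}.

\item[(F6)] (Hilbert--Burch \cite[Theorem 1.4.17]{BH}.) Let $X$ be a $(t+1)\times t$ matrix such that $J=I_t(X)$ is proper of grade at least two. Then $0\to R^t\xrightarrow{X}R^{t+1}\to J\to0$ is exact, where the map onto $J$ is given by the signed maximal minors. Thus $J$ is perfect of grade two. Every perfect ideal of grade two arises in this way from a matrix with entries in $\m$.

\item[(F7)] Let $\fa=(f_1,\dots,f_n)\subseteq\m$ and $N\ne0$. The largest $i$ for which the Koszul homology $H_i(f_1,\dots,f_n;N)$ is nonzero is $n-\grade(\fa,N)$. The sequence $f_1,\dots,f_n$ is $N$-regular if and only if $\grade(\fa,N)=n$ \cite[Theorem 1.6.17 and Corollary 1.6.19]{BH}. The long exact sequence of Koszul homology and Nakayama's lemma then give $\grade(\fa+(x))\le\grade\fa+1$ for $x\in\m$.
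\end{enumerate}

\section{Fitting ideals and the first syzygy}

In this section we fix a module $M$ and an exact sequence
\[
0\to Z\to F\to M\to0,\qquad F=R^n,\quad n=\mu(M).
\]
Thus $Z\subseteq\m F$. Let $A$ be a matrix whose columns generate $Z$.

\begin{lemma}\label{syzygy}
Suppose that $I=\Fitt_j(M)$ is a proper ideal.
\begin{enumerate}
\item[(a)] The module $Z$ generates $I$.
\item[(b)] The ideal $I$ is generated by the coordinates of the elements of $Z\cap IF$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $I=I_t(A)$ with $t=n-j\ge1$. Let $\delta$ be a $t$-minor of $A$, taken on the columns $z_1,\dots,z_t$ and the rows $i_1,\dots,i_t$.

(a) For $z\in Z$, let $\lambda(z)$ be the minor of the matrix $(z,z_2,\dots,z_t)$ on the rows $i_1,\dots,i_t$. The map $\lambda$ is linear. It sends each column of $A$ to zero or to a signed $t$-minor of $A$, so $\lambda(Z)\subseteq I$. Also $\lambda(z_1)=\delta$. Taking one such map for each minor gives a surjection from a finite direct sum of copies of $Z$ onto $I$.

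(b) Let $c_1,\dots,c_t$ be the cofactors along the first row of the $t\times t$ matrix defining $\delta$. Put $z=\sum_lc_lz_l\in Z$. By Laplace expansion, the $i$th coordinate of $z$ is the determinant formed from the rows $i,i_2,\dots,i_t$ of $(z_1,\dots,z_t)$. This is zero or a signed $t$-minor of $A$, and it equals $\delta$ for $i=i_1$. Thus $z\in Z\cap IF$, and $\delta$ is a coordinate of $z$.
\end{proof}

\begin{proposition}\label{nonvanishing}
Suppose that $I=\Fitt_j(M)$ is a proper ideal.
\begin{enumerate}
\item[(a)] If $I$ generates a nonzero module $N$, then $\Ext^1_R(M,N)\ne0$.
\item[(b)] If $I\ne0$, then $\Ext^1_R(M,I)\ne0$ and $\Tor_1^R(M,R/I)\ne0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) By Lemma~\ref{syzygy}(a), $Z$ generates $N$. If $\Ext^1_R(M,N)=0$, then every map $Z\to N$ extends to $F$. Its image therefore lies in $\m N$. Hence $N=\m N$, contrary to Nakayama's lemma.

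(b) The first assertion is (a) with $N=I$. For the second, recall that $\Tor_1^R(M,R/I)\cong(Z\cap IF)/IZ$. If this module vanishes, then $Z\cap IF=IZ\subseteq\m IF$. Lemma~\ref{syzygy}(b) gives $I\subseteq\m I$, so $I=0$.
\end{proof}

The Cohen--Macaulay case of Miyashita's theorem is already contained in the following consequence, because $\Ext^1_R(\omega,\omega)=0$ in that case.

\begin{corollary}
If $\Ext^1_R(M,M)=0$ and $\Fitt_j(M)\cong M$ for some $j$, then $M\cong R$.
\end{corollary}

\begin{proof}
We have $M\neq0$, since $\Fitt_j(0)=R$. Proposition~\ref{nonvanishing}(b) forces $\Fitt_j(M)=R$.
\end{proof}

\begin{lemma}\label{depthone}
Let $I=\Fitt_j(M)$. Suppose that $\depth R=0$, or that $\depth R=1$ and $\depth M>0$. If the natural map $R\to\End_R(I)$ is bijective, then $I=R$.
\end{lemma}

\begin{proof}
The ideal $I$ is faithful. If $\depth R=0$, then every proper ideal is killed by the nonzero socle of $R$, so $I=R$.

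Let $\depth R=1$ and suppose that $I\ne R$. Choose a nonzerodivisor $x\in\m$ and an element $y\in R\setminus(x)$ with $\m y\subseteq(x)$. Put $b=y/x$ in the total ring of fractions, so that $b\m\subseteq R$. Since $Z\subseteq\m F$, we have $bZ\subseteq F$. Moreover $\m(bZ)=(b\m)Z\subseteq Z$. The image of $bZ$ in $M=F/Z$ is thus killed by $\m$, and is zero because $\depth M>0$. Hence $bZ\subseteq Z$.

For a linear map $\lambda\colon Z\to I$ and $z\in Z$, we have $x\lambda(bz)=\lambda(yz)=y\lambda(z)$. Therefore $b\lambda(z)=\lambda(bz)\in I$. By Lemma~\ref{syzygy}(a), $bI\subseteq I$. By hypothesis there is $r\in R$ with $(b-r)I=0$. Then $(y-rx)I=0$, so $y=rx$, a contradiction.
\end{proof}

\section{Proofs of Theorems \ref{A}, \ref{B} and \ref{C}}

\begin{lemma}\label{duality}
Suppose that $R$ has a canonical module $\omega$. If $\dim R=0$, or if $\dim R=1$ and $\depth M>0$, then $\Ext^1_R(M,\omega)=0$.
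\end{lemma}

\begin{proof}
Let $d=\dim R$ and write $(-)^\vee$ for the Matlis dual. For finitely generated $N$ there are natural isomorphisms
\[
\Hom_R(N,\omega)^\vee\cong N\otimes_R\omega^\vee\cong N\otimes_RH^d_\m(R)\cong H^d_\m(N).
\]
Take an exact sequence $0\to Z\to F\to M\to0$ with $F$ free. Then $\Ext^1_R(M,\omega)^\vee$ is the kernel of $H^d_\m(Z)\to H^d_\m(F)$. This kernel is a quotient of $H^{d-1}_\m(M)$, which vanishes in both cases.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Put $I=\Fitt_j(M)$. If $I=R$, then $I$ generates every module. Conversely, suppose that $I$ generates $\omega$.

Let $\p\in\Supp\omega$ have height at most one. By (F1), $\omega_\p$ is a canonical module of $R_\p$. If $\height\p=1$, then $\depth M_\p>0$ by hypothesis. Lemma~\ref{duality} therefore gives $\Ext^1_{R_\p}(M_\p,\omega_\p)=0$. Since $I_\p=\Fitt_j(M_\p)$ generates $\omega_\p\ne0$, Proposition~\ref{nonvanishing}(a) gives $I_\p=R_\p$.

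Thus every prime in $V(I)\cap\Supp\omega$ has height at least two. By (F1) and (F2), $\grade(I,\omega)\ge2$, and every map $I\to\omega$ has the form $a\mapsto aw$ with $w\in\omega$. The image of such a map lies in $I\omega$. As $I$ generates $\omega$, we get $\omega=I\omega$. Nakayama's lemma gives $I=R$.

If $I\cong\omega$, it follows that $\omega\cong I=R$ and $\mu(M)\le j$. The converse is clear. Finally, $\omega$ has no associated prime of height one by (F1), so we may take $M=\omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
We first prove (b). Fix an exact sequence
\begin{equation}\label{res}
0\to C^{\oplus b_s}\to\dots\to C^{\oplus b_0}\to I\to0,
\end{equation}
and put $r=\sum_i(-1)^ib_i$ and $P=\Hom_R(C,I)$.

\emph{Step 1: $r=1$ and $\grade I\ge2$.}
Break \eqref{res} into short exact sequences. Working from the left, we see that $\Ext^i_R(C,-)$ vanishes on all their terms for $i>0$. Hence $\Hom_R(C,-)$ turns \eqref{res} into a free resolution of $P$ with ranks $b_i$. Since $\End_R(C)=R$, tensoring the first differential of this resolution with $C$ recovers the map $C^{\oplus b_1}\to C^{\oplus b_0}$. Thus $I\cong C\otimes_RP$.

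Let $\p$ be a prime with $\depth R_\p\le1$. The module $P$ embeds in $I^{\oplus\mu(C)}$, hence in a free module, so $\depth P_\p\ge\depth R_\p$. By the Auslander--Buchsbaum formula, $P_\p$ is free, possibly zero. Its rank is $r$. Therefore
\begin{equation}\label{local}
I_\p\cong C_\p^{\oplus r}\qquad\text{whenever }\depth R_\p\le1.
\end{equation}
Choose $\q\in\Ass I\subseteq\Ass R$. Then $I_\q\ne0$, so \eqref{local} shows that $r\ge1$ and that $I_\q$ is faithful. As $\depth R_\q=0$, this forces $I_\q=R_\q$, and hence $r=1$. Now \eqref{local} and Lemma~\ref{depthone} give $I_\p=R_\p$ whenever $\depth R_\p\le1$. By (F2), $\grade I\ge2$.

\emph{Step 2: $C\cong R$.}
Let $U=\Spec R\setminus V(I)$. For $\p\in U$, the module $C_\p$ generates $I_\p=R_\p$. Since $R_\p$ is local, some map $C_\p\to R_\p$ is surjective, and so split. The module $C_\p$ is indecomposable, because its endomorphism ring is local. Thus $C_\p\cong R_\p$.

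It follows that $\mathcal L=\widetilde C|_U$ is a line bundle, and \eqref{res} restricts to an exact sequence of vector bundles
\[
0\to\mathcal L^{\oplus b_s}\to\dots\to\mathcal L^{\oplus b_0}\to\mathcal O_U\to0.
\]
Taking determinants gives $\mathcal O_U\cong\mathcal L^{\otimes r}=\mathcal L$. By (F5) and (F2), $\grade(I,C)=\grade I\ge2$, and so
\[
C\cong\Gamma(U,\mathcal L)\cong\Gamma(U,\mathcal O_U)\cong R.
\]

We now prove (a). By (F3), $R$ is Cohen--Macaulay. The ideal $I\widehat R=\Fitt_j(\widehat M)$ of the completion is nonzero and has finite injective dimension.

We check that $\widehat M$ satisfies the hypothesis of (b). Let $\mathfrak P\in\Ass\widehat M$, and put $\p=\mathfrak P\cap R$ and $T=\widehat R_{\mathfrak P}/\p\widehat R_{\mathfrak P}$. By flatness \cite[Proposition 1.2.16]{BH},
\[
0=\depth\widehat M_{\mathfrak P}=\depth M_\p+\depth T.
\]
Hence $\p\in\Ass M$ and $\depth T=0$. The same formula for the ring gives $\depth\widehat R_{\mathfrak P}=\depth R_\p=\height\p\ne1$.

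The complete Cohen--Macaulay ring $\widehat R$ has a canonical module $C$. By (F4), part (b) applies to $C$ and $I\widehat R$. Thus $\widehat R$ is Gorenstein and $\grade I\widehat R\ge2$. Both conclusions descend to $R$.
\end{proof}

\begin{corollary}\label{resolutions}
Let $(F_\bullet,\partial)$ be a resolution of any module by finitely generated free modules. If $I_t(\partial_i)$ is nonzero and has finite injective dimension for some $i\ge2$ and some $t\ge1$, then $R$ is Gorenstein.
\end{corollary}

\begin{proof}
The ring is Cohen--Macaulay by (F3). The module $M=\operatorname{coker}\partial_i$ embeds in $F_{i-2}$, so its associated primes have height zero. As $I_t(\partial_i)$ is a Fitting ideal of $M$, Theorem~\ref{B}(a) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
(a) Let $I=\Fitt_j(\omega)$ be nonzero and proper. By Proposition~\ref{nonvanishing}(b),
\[
\Ext^1_R(\omega,I)\ne0\qquad\text{and}\qquad\Tor_1^R(\omega,R/I)\ne0.
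\]
Suppose first that $R$ is Cohen--Macaulay. By (F4), $I$ has infinite Gorenstein injective dimension and $R/I$ has infinite G-dimension. Hence $I$ has infinite G-dimension too. In particular, the injective and projective dimensions of $I$ are infinite.

Now let $R$ be arbitrary. If $I$ had finite injective dimension, then $R$ would be Cohen--Macaulay by (F3), contradicting the case just treated.

Suppose that $I$ has finite projective dimension. Being nonzero, it then contains a nonzerodivisor \cite[Corollary 1.4.7]{BH}. Let $\p$ be a prime minimal over $I$, so that $0\ne I_\p\ne R_\p$. The module $R_\p/I_\p$ has finite length and finite projective dimension, so $R_\p$ is Cohen--Macaulay by (F3). Since $\Fitt_j(\omega_\p)=I_\p$ is proper, $\omega_\p$ is nonzero. It is therefore a canonical module of $R_\p$ by (F1). This again contradicts the Cohen--Macaulay case.

(b) If $R_\p$ is Gorenstein for some prime $\p$, then $I_\p=R_\p$, so $I\ne0$. If $R$ is Gorenstein, then $I=R\cong\omega$, and (ii)--(v) hold. Conversely, each of (ii)--(v) forces $I=R$, by Proposition~\ref{nonvanishing}(b) or by part (a). Then $\omega$ is cyclic and $R$ is Gorenstein.
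\end{proof}

\section{The converse of the Hilbert--Burch theorem in higher grade}

\begin{proof}[Proof of Theorem~\ref{D}]
(a) Suppose that $\Fitt_j(I)\not\subseteq\m I$. Let $f_1,\dots,f_n$ be minimal generators of $I$. Then $n\ge\grade I\ge j+1$, so $t=n-j$ satisfies $1\le t\le n-1$. Let $K=\bigwedge R^n$ be the Koszul complex, with $\partial\varepsilon_i=f_i$ and with the usual basis $\varepsilon_S$, $S\subseteq\{1,\dots,n\}$.

The ideal $\Fitt_j(I)$ is generated by the coordinates of the products $z_1\wedge\dots\wedge z_t$, where $z_1,\dots,z_t\in K_1$ are cycles. Choose such a product with a coordinate outside $\m I$. The product is a cycle. Since $t>n-\grade I$, we have $H_t(K)=0$ by (F7). Hence
\begin{equation}\label{boundary}
z_1\wedge\dots\wedge z_t=\partial\Bigl(\sum_{|S|=t+1}w_S\,\varepsilon_S\Bigr)
\end{equation}
for some $w_S\in R$. If every $w_S$ lay in $\m$, then all coordinates of the right side would lie in $\m I$. So some $w_S$ is a unit. After renumbering, this happens for $S_0=\{1,\dots,t+1\}$.

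Let $\mathbf x=x_1,\dots,x_{j-1}$ be the sequence $f_{t+2},\dots,f_n$. Let $X$ be the $(t+1)\times t$ matrix consisting of the first $t+1$ rows of $(z_1,\dots,z_t)$, and let $\Delta_i$ be the minor of $X$ obtained by deleting row $i$. Comparing coefficients of $\varepsilon_{S_0\setminus\{i\}}$ in \eqref{boundary} gives
\[
\Delta_i\equiv\pm w_{S_0}f_i\pmod{(\mathbf x)}\qquad(1\le i\le t+1).
\]
Thus $I=J+(\mathbf x)$ with $J=I_t(X)$. By (F7), $\grade J\ge\grade I-(j-1)\ge2$. By (F6), $J$ is perfect of grade two.

We have $\Ext^i_R(R/I,R)=0$ for $i\le j$, and $R/J$ has a free resolution of length two. Hence $\Ext^i_R(R/I,R/J)=0$ for $i\le j-2$. The ideals $I$ and $(\mathbf x)$ have the same image in $R/J$, so
\[
\grade((\mathbf x),R/J)=\grade(I,R/J)\ge j-1.
\]
By (F7), $\mathbf x$ is a regular sequence on $R/J$.

Conversely, let $I=J+(\mathbf x)$ be any decomposition as in the statement. We now let $X$ denote a Hilbert--Burch matrix of $J$ with entries in $\m$, of size $(t+1)\times t$, with signed maximal minors $d_1,\dots,d_{t+1}$. Then $I$ is generated by the $t+j$ elements
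\[
d_1,\dots,d_{t+1},x_1,\dots,x_{j-1}.
\]
We claim that their relations are generated by the Koszul relations and the columns of $X$, extended by zeros.

Let $\sum_ia_id_i+\sum_lb_lx_l=0$. Since $\mathbf x$ is regular on $R/J$, the vector $(b_l)$ is congruent modulo $J$ to a combination of Koszul relations on $\mathbf x$. Subtracting this combination, we may assume that every $b_l$ lies in $J$. Subtracting multiples of the Koszul relations between the $d_i$ and the $x_l$, we may then assume that every $b_l$ is zero. Now $(a_i)$ lies in the image of $X$ by (F6). This proves the claim.

So $I$ has a presentation matrix with $t+j$ rows of the form
\[
A=\begin{pmatrix}X&Y_1\\0&Y_2\end{pmatrix},
\]
where $Y_1$ and $Y_2$ have entries in $I$. All entries of $A$ lie in $\m$, and $\Fitt_j(I)=I_t(A)$. The $t$-minors on the first $t$ columns generate $J$. Every other $t$-minor involves a column with entries in $I$, and so lies in $\m^{t-1}I$. Therefore
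\begin{equation}\label{sandwich}
J\subseteq\Fitt_j(I)\subseteq J+\m^{t-1}I.
\end{equation}
If $\Fitt_j(I)\subseteq\m I$, then $J\subseteq\m I$, and $I=(\mathbf x)$ by Nakayama's lemma. This contradicts $\grade I\ge j+1$, and proves (a).

(b) Suppose that $j\ge2$ and $\Fitt_j(I)=I$. Since $I\ne\m I$, part (a) gives a decomposition $I=J+(\mathbf x)$, and \eqref{sandwich} holds. If $t\ge2$, then $I\subseteq J+\m I$, so $I=J$. This is impossible, because $\grade J=2<j+1$. Hence $t=1$, and $I$ is generated by $j+1$ elements. They form a regular sequence by (F7).

Conversely, let $I$ be generated by a regular sequence of length $j+1$. Then $\Fitt_j(I)$ is generated by the entries of the matrix of Koszul relations, so it equals $I$.
\end{proof}

\begin{corollary}\label{modules}
Let $j\ge1$. Let $M$ be a module such that $R\to\End_R(M)$ is bijective and $\Ext^i_R(M,R)=0$ for $0<i<j$. Then $\Fitt_j(M)\cong M$ if and only if one of the following holds:
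\begin{enumerate}
\item[(i)] $M\cong R$;
\item[(ii)] $j=1$ and $M$ is isomorphic to a perfect ideal of grade two;
\item[(iii)] $j\ge2$ and $M$ is isomorphic to an ideal generated by a regular sequence of length $j+1$.
\end{enumerate}
\end{corollary}

\begin{proof}
Each listed module satisfies $\Fitt_j(M)\cong M$. This is clear for (i), and follows from (F6) and Theorem~\ref{D}(b) for (ii) and (iii).

Conversely, suppose that $I=\Fitt_j(M)\cong M$ and $I\ne R$. Then $\Fitt_j(I)=I$. Since $M$ embeds in $R$, Lemma~\ref{depthone} applies over $R_\p$ whenever $\depth R_\p\le1$. Thus $\grade I\ge2$. Also
\[
\Ext^{i+1}_R(R/I,R)\cong\Ext^i_R(I,R)=0\qquad(0<i<j),
\]
so $\grade I\ge j+1$. Apply Theorem~\ref{D}(a) if $j=1$, and Theorem~\ref{D}(b) if $j\ge2$.
\end{proof}

\section{Dimension one}

\begin{proof}[Proof of Theorem~\ref{E}]
We have $e=1$ exactly when $R$ is a discrete valuation ring. In that case every ideal is cyclic and has first Fitting ideal $R$, so both assertions hold. Assume $e\ge2$. Then $\m^{e-1}$ is proper, and it remains to prove the displayed equality.

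The faithfully flat extension $R\to R[T]_{\m R[T]}$ preserves the hypotheses and the multiplicity, and $\m$ extends to the maximal ideal. So we may assume that $k$ is infinite. Choose $x\in\m$ with $\m^{s+1}=x\m^s$ for some $s$. Then $x$ is a nonzerodivisor and $\ell(R/xR)=e$.

In the total ring of fractions $Q$, put
\[
B=R[\m/x]=\bigcup_{i\ge0}x^{-i}\m^i=x^{-s}\m^s.
\]
This is a finite $R$-algebra with $\m B=xB$, and $B/R$ has finite length. Applying the snake lemma to multiplication by $x$ on $0\to R\to B\to B/R\to0$ gives
\[
\mu_R(B)=\ell_R(B/xB)=\ell(R/xR)=e.
\]

We choose minimal generators $b_1,\dots,b_e$ of the $R$-module $B$ as follows. Put $b_1=1$. Suppose that $2\le i\le e$ and that $b_1,\dots,b_{i-1}$ have linearly independent images in $B/\m B$. These images span a proper subspace $W$ containing $1$. The $k$-algebra $B/\m B$ is generated by the classes of the elements $y/x$ with $y\in\m$, so $W$ is not stable under multiplication by all these classes. Hence there are $y_i\in\m$ and an index $p(i)<i$ such that the class of
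\[
b_i=(y_i/x)\,b_{p(i)}
\]
lies outside $W$.

Let $\varepsilon_1,\dots,\varepsilon_e$ be the standard basis of $R^e$. Let $Y$ be the $e\times(e-1)$ matrix with columns $x\varepsilon_i-y_i\varepsilon_{p(i)}$ for $2\le i\le e$. These columns are relations on the row vector $\mathbf b=(b_1,\dots,b_e)$. Deleting the first row of $Y$ leaves a triangular matrix $Y'$ whose diagonal entries all equal $x$.

Let $\mathbf d$ be the row vector of signed maximal minors of $Y$, with first entry $\det Y'=x^{e-1}$. Then $\mathbf dY=0=\mathbf bY$. Thus the vector $\mathbf d-x^{e-1}\mathbf b$ has first entry zero and is killed by $Y$. Since $Y'$ is invertible over $Q$, this vector is zero. Therefore $I_{e-1}(Y)=x^{e-1}B$, and
\[
\m^{e-1}\subseteq x^{e-1}B=I_{e-1}(Y)\subseteq\Fitt_1(B)\subseteq\m^{e-1}.
\]
The last inclusion holds because a minimal presentation matrix of $B$ over $R$ has $e$ rows and entries in $\m$. All the inclusions are therefore equalities. In particular $\m^{e-1}=x^{e-1}B\cong B$, and
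\[
\Fitt_1(\m^{e-1})=\Fitt_1(B)=\m^{e-1}.\qedhere
\]
\end{proof}

\section{Sharpness}

\begin{enumerate}
\item The hypothesis on $\Ass M$ in Theorems~\ref{A} and~\ref{B} cannot be dropped. Let $R$ be a non-Gorenstein Cohen--Macaulay domain with a canonical ideal $K$. Then $\Fitt_j(R^j\oplus R/K)=K$ for every $j$. A resolution of $R/K$ also shows that Corollary~\ref{resolutions} fails for $i=1$.

\item The direction of generation in Theorem~\ref{A} cannot be reversed. The ring $R=k[[u^3,u^4,u^5]]$ is not Gorenstein, and $\omega=R+Ru$. The relations on the generators $1,u$ are the pairs $(-ua,a)$ with $a\in\m$. Thus $\Fitt_1(\omega)=\m=u^3\omega+u^4\omega$, so $\omega$ generates $\Fitt_1(\omega)$.

\item The Fitting ideal must be assumed nonzero in Theorems~\ref{B} and~\ref{C}. The ring $R=k[x,y,z]/(x,y,z)^2$ is not Gorenstein. Here $\mu(\omega)=3$, so $\Fitt_1(\omega)\subseteq\m^2=0$.

\item The grade bound in Theorem~\ref{D} is optimal for every $j\ge1$. Let $R$ be a singular hypersurface ring of dimension $j$. Then $\grade\m=j$ and $\mu(\m)=j+1$. The Koszul relations show that $\Fitt_j(\m)=\m$, as in \cite[Corollary 1.4]{EFHM}. But $\m$ has infinite projective dimension.
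\end{enumerate}

\begin{thebibliography}{EFHM}

\bibitem[Ao]{Ao} Y. Aoyama, \emph{Some basic results on canonical modules}, J. Math. Kyoto Univ. \textbf{23} (1983), 85--94.

\bibitem[Ba]{Ba} H. Bass, \emph{On the ubiquity of Gorenstein rings}, Math. Z. \textbf{82} (1963), 8--28.

\bibitem[BH]{BH} W. Bruns and J. Herzog, \emph{Cohen--Macaulay rings}, revised edition, Cambridge Studies in Advanced Mathematics 39, Cambridge University Press, 1998.

\bibitem[Ch]{Ch} L. W. Christensen, \emph{Semi-dualizing complexes and their Auslander categories}, Trans. Amer. Math. Soc. \textbf{353} (2001), 1839--1883.

\bibitem[DD]{DD} S. Dey and M. Dutta, \emph{On containment of trace ideals in ideals of finite homological dimension}, arXiv:2312.01230.

\bibitem[EFHM]{EFHM} D. Eisenbud, A. Ficarra, J. Herzog and S. Moradi, \emph{Ideals and their Fitting ideals}, arXiv:2401.00541.

\bibitem[EJX]{EJX} E. E. Enochs, O. M. G. Jenda and J. Xu, \emph{Foxby duality and Gorenstein injective and projective modules}, Trans. Amer. Math. Soc. \textbf{348} (1996), 3223--3234.

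\bibitem[Gh]{Gh} D. Ghosh, \emph{Some criteria for regular and Gorenstein local rings via syzygy modules}, arXiv:1611.03263.

\bibitem[LLM]{LLM} H. Lindo, J. Lyle and S. Maitra, \emph{Trace ideals of syzygies}, arXiv:2609.00707.

\bibitem[Mi]{Mi} S. Miyashita, \emph{A Fitting criterion for quasi-Gorenstein local rings}, arXiv:2608.03766.

\bibitem[PS]{PS} C. Peskine and L. Szpiro, \emph{Dimension projective finie et cohomologie locale}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{42} (1973), 47--119.

\bibitem[Ro]{Ro} P. Roberts, \emph{Le th\'eor\`eme d'intersection}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{304} (1987), 177--180.

\bibitem[Sh]{Sh} R. Y. Sharp, \emph{Finitely generated modules of finite injective dimension over certain Cohen--Macaulay rings}, Proc. London Math. Soc. (3) \textbf{25} (1972), 303--328.

\end{thebibliography}

\end{document}
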